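\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\IF}{{\mathbb{F}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}

\newcommand{\lconj}[2]{{}^{#1}\!#2}
\let\lra=\longrightarrow
\let\wh=\widehat
\let\ol=\overline

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lifting without the classification]
      {Lifting endo-$p$-permutation modules without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, independent of the classification of endo-permutation
modules, that an indecomposable endo-$p$-permutation module lifts to an
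endo-$p$-permutation lattice with the same vertex, provided $p$ is odd or the
vertex is a Sylow subgroup. For $p=2$ we show that the unrestricted statement is
false, and we determine exactly when such a lift exists.
\end{abstract}

\maketitle


\section{Introduction}

In this note $p$ is a prime, $G$ is a finite group, and $\cO$ is a complete
discrete valuation ring of characteristic~$0$ with maximal ideal $\fp=\pi\cO$ and
residue field $k$ of characteristic~$p$. Nothing is assumed about $k$ or about the
roots of unity in~$\cO$. The letter $R$ stands for $\cO$ or~$k$, and an
$RG$-lattice is an $RG$-module which is free of finite rank over~$R$. For an
$\cO G$-lattice $L$ we put $\ol L=L/\fp L$, and we call $L$ a \emph{lift}
of~$\ol L$.

A $kG$-module usually has no lift. Among the exceptions are the $p$-permutation
modules, by work of Scott \cite{Scott}, and the endo-trivial modules, by work of
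Alperin \cite{Alperin} for $p$-groups and of Lassueur, Malle and Schulte
\cite{LMS} in general. Bouc \cite[Corollary~8.5]{Bouc} deduced from the
classification of endo-permutation modules that these lift too. Building on this,
Lassueur and Th\'evenaz \cite[Theorem~4.2]{LT18} stated that every indecomposable
endo-$p$-permutation $kG$-module lifts to an indecomposable endo-$p$-permutation
$\cO G$-lattice with the same vertex. We know of no earlier proof that avoids the
classification, even for $p$-groups.

We prove this statement directly for every odd~$p$, and for $p=2$ when the vertex
is a Sylow subgroup (Theorem~\ref{thm:main}). In particular we reprove Bouc's
result for all primes. The restriction at $p=2$ cannot be dropped, because
\emph{the statement of \cite{LT18} is false for $p=2$}.
Proposition~\ref{prop:counter} gives a counterexample over every~$\cO$, and
Proposition~\ref{prop:criterion} gives a necessary and sufficient condition for
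the lift to exist.

The main point is to lift the endomorphism algebra before the module. If $V$ is
endo-$p$-permutation, then $\End_k(V)$ lifts as a $G$-module, and its
multiplication lifts to an equivariant product which may fail to be associative.
When $p\nmid\dim V$, an explicit formula corrects this failure one power of $\pi$
at a time. This short computation replaces the classification. It is the
classical argument that separable algebras have no obstructions to deformation
\cite{Hochschild,Gerstenhaber}, carried out equivariantly; for related uses of
separability in tensor categories see \cite{AMS}, \cite[\S9]{ENO} and
\cite{Ramzi}. To finish, we follow the plan of \cite{LT18}: lift a source with
determinant~$1$, induce, and take a summand. The only result on endo-permutation
modules that we quote is Lemma~\ref{lem:Dade}, which goes back to Dade's first
paper on the subject.


\section{Endo-$p$-permutation lattices and stability}

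A \emph{$p$-permutation} $RG$-lattice is a direct summand of a permutation
lattice. This class is closed under sums, summands, duals, tensor products,
restriction and induction, and over a $p$-group it consists of the permutation
lattices (see \cite[\S27]{Thevenaz}). An $RG$-lattice $L$ is
\emph{endo-$p$-permutation} \cite{Urfer} if $\End_R(L)\cong L\otimes_R L^\vee$ is
a $p$-permutation lattice. Over a $p$-group one says \emph{endo-permutation}.
Summands, duals, tensor products and restrictions of endo-$p$-permutation lattices
are clearly endo-$p$-permutation.

The first two lemmas are well known (compare \cite{Scott}, \cite[\S3]{LT18} and
\cite[Lemma~1.3]{Urfer}), and we include their proofs.

\begin{lem}\label{lem:perm}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $U$ is a $p$-permutation $\cO G$-lattice, then $U^G\to\ol U{}^G$ is
surjective.
\item If $L$ is an endo-$p$-permutation $\cO G$-lattice, then every direct summand
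of $\ol L$ lifts to a direct summand of~$L$.
\item Every $p$-permutation $kG$-module lifts to a $p$-permutation
$\cO G$-lattice.
\end{enumerate}
\end{lem}

\begin{proof}
For a permutation lattice, the orbit sums span the fixed points over both $\cO$
and~$k$. Surjectivity passes to summands, whence~(a). In~(b), part~(a) shows that
$\End_{kG}(\ol L)$ is the reduction modulo~$\fp$ of $\End_{\cO G}(L)$, so
idempotents lift. For~(c), apply (b) to a permutation lattice.
\end{proof}

Let $P$ be a $p$-subgroup of~$G$ and let $N$ be an $RP$-lattice. For $x\in G$ put
$P_x=P\cap\lconj{x}{P}$ and
$$H_x(N)=\Hom_R(\lconj{x}{N},N)\,,$$
regarded as an $RP_x$-lattice. We call $N$ \emph{$G$-stable} if $H_x(N)$ is a
permutation lattice for every $x\in G$. Taking $x=1$ shows that $N$ is then
endo-permutation.

\begin{lem}\label{lem:stable}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $L$ is an endo-$p$-permutation $RG$-lattice, then every direct summand
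$N$ of $\Res^G_P(L)$ is $G$-stable.
\item If $N$ is $G$-stable, then $\Ind_P^G(N)$ is endo-$p$-permutation.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\lconj{x}{N}$ is a summand of the restriction of $L$ to $\lconj{x}{P}$,
so $H_x(N)$ is a summand of the restriction of $\End_R(L)$ to~$P_x$. Part~(b)
follows from the Mackey formula
\[
\End_R\bigl(\Ind_P^G(N)\bigr)\cong
\bigoplus_{x\in[P\backslash G/P]}\Ind_{P_x}^G\bigl(H_x(N)\bigr)\,.\qedhere
\]
\end{proof}

\begin{lem}[Dade]\label{lem:Dade}
An indecomposable endo-permutation $kP$-module with vertex~$P$ has dimension prime
to~$p$.
\end{lem}

For algebraically closed $k$ this is \cite[Corollary~28.11]{Thevenaz}. The general
case follows because such a module is absolutely indecomposable
\cite[Theorem~6.6]{Dade}.


\section{Lifting the endomorphism algebra}

\begin{prop}\label{prop:key}
Let $V$ be an endo-$p$-permutation $kG$-module whose dimension $n$ is prime
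to~$p$. Then $V$ lifts to an endo-$p$-permutation $\cO G$-lattice. If $G$ is a
$p$-group, the lift can be chosen with determinant~$1$.
\end{prop}

\begin{proof}
Put $A=\End_k(V)$, with matrix units $e_{ij}$. By Lemma~\ref{lem:perm}(c), there
is a $p$-permutation $\cO G$-lattice $B$ with $\ol B=A$. By
Lemma~\ref{lem:perm}(a), applied to $\Hom_\cO(B\otimes_\cO B,B)$, every
equivariant bilinear map $A\times A\to A$ lifts to an equivariant bilinear map
$B\times B\to B$. In particular, the product of $A$ lifts to an equivariant
product on~$B$.

\smallskip
\emph{Step 1. The product can be chosen associative.}
Suppose that it is associative modulo $\pi^r$, as is the case for $r=1$. Then the
map $\pi^{-r}\bigl((ab)c-a(bc)\bigr)$ reduces to an equivariant trilinear map
$\alpha:A\times A\times A\to A$, and
\begin{equation}\label{eq:cocycle}
a\,\alpha(b,c,d)-\alpha(ab,c,d)+\alpha(a,bc,d)-\alpha(a,b,cd)+\alpha(a,b,c)\,d=0\,.
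\end{equation}
Indeed, the associator of any bilinear product satisfies this identity, as one
sees by expanding. Define
$$\beta(a,b)=\frac1n\sum_{i,j}e_{ij}\,\alpha(e_{ji},a,b)\,.$$
The element $\tau=\sum_{i,j}e_{ij}\otimes e_{ji}$ of $A\otimes_kA$ acts on
$V\otimes_kV$ by exchanging the factors. It is therefore $G$-invariant, so $\beta$
is equivariant. Moreover $\tau(1\otimes a)=(a\otimes1)\tau$, which gives
$\frac1n\sum e_{ij}\,\alpha(e_{ji}a,b,c)=a\,\beta(b,c)$, and
$\frac1n\sum e_{ij}e_{ji}=1$. Now write \eqref{eq:cocycle} for the quadruple
$(e_{ji},a,b,c)$, multiply on the left by $\frac1n e_{ij}$, and sum over $i,j$.
The result is
\begin{equation}\label{eq:coboundary}
\alpha(a,b,c)-a\,\beta(b,c)+\beta(ab,c)-\beta(a,bc)+\beta(a,b)\,c=0\,.
\end{equation}
Lift $\beta$ to an equivariant bilinear map $\wh\beta$ on~$B$ and put
$a*b=ab+\pi^r\wh\beta(a,b)$. The reduction of
$\pi^{-r}\bigl((a*b)*c-a*(b*c)\bigr)$ is the left-hand side
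of~\eqref{eq:coboundary}, so $*$ is associative modulo~$\pi^{r+1}$. As $\cO$ is
complete, the successive products converge to an associative equivariant product
on~$B$ lifting that of~$A$.

\smallskip
\emph{Step 2. $B$ is a matrix algebra.}
Lift $e_{11}$ to an idempotent $e\in B$ (for this one may adjoin an identity
element to~$B$). Then $L=Be$ is an $\cO$-direct summand of~$B$, and
$\ol L=Ae_{11}$, which we identify with the $A$-module~$V$. Left multiplication
$B\to\End_\cO(L)$ is an isomorphism modulo~$\fp$, hence an isomorphism.

\smallskip
\emph{Step 3. The action of $G$ on $B$ comes from an action on $L$.}
Let $\rho:G\to\GL(V)$ be the given representation. By Hensel's lemma, $\det\rho$
lifts to a character $\delta:G\to\cO^\times$ of order prime to~$p$, and the $n$-th
power map is bijective on $1+\fp$. By the Skolem--Noether theorem, each $g\in G$
acts on $B=\End_\cO(L)$ as conjugation by some $t_g\in\GL(L)$, unique up to a
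scalar. The reduction of $t_g$ is a scalar multiple of $\rho(g)$, so we may
arrange that it equals~$\rho(g)$. This determines $t_g$ up to a factor in $1+\fp$,
and exactly one choice satisfies $\det t_g=\delta(g)$. By uniqueness,
$t_gt_h=t_{gh}$.

Thus $L$ is an $\cO G$-lattice lifting~$V$, and $\End_\cO(L)=B$ is a
$p$-permutation lattice. Its determinant $\delta$ is trivial if $G$ is a
$p$-group.
\end{proof}


\section{Lifting indecomposable modules}

It remains to see that the lift of a source is $G$-stable. We write $\cO_\lambda$
for the lattice of rank one afforded by a linear character~$\lambda$. The use of
determinants below is familiar from \cite[\S28]{Thevenaz} and \cite[\S3]{LT19}.

\begin{lem}\label{lem:twist}
Let $Q$ be a $p$-group and let $T$ be an endo-permutation $\cO Q$-lattice such
that $\ol T$ is a permutation module of dimension $m$ prime to~$p$. There is a
unique character $\lambda:Q\to\cO^\times$ such that
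$\cO_{\lambda^{-1}}\otimes_\cO T$ is a permutation lattice. If $T$ has
determinant~$1$, then $\lambda^2=1$; if in addition $p$ is odd, then $T$ is a
permutation lattice.
\end{lem}

\begin{proof}
Since $p\nmid m$, the trivial module is a summand of $\ol T$. By
Lemma~\ref{lem:perm}(b), it lifts to a summand $\cO_\lambda$ of~$T$. Then
$\cO_{\lambda^{-1}}\otimes_\cO T\cong\Hom_\cO(\cO_\lambda,T)$ is a summand of
$\End_\cO(T)$, hence a permutation lattice. If $\cO_{\nu^{-1}}\otimes_\cO T$ is
also a permutation lattice, then so is its summand $\cO_{\nu^{-1}\lambda}$, and
$\nu=\lambda$. Permutation matrices have determinant $\pm1$, so $\det T=1$ implies
$\lambda^{2m}=1$. The order of $\lambda$ is a power of~$p$, and the last two
assertions follow.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be an indecomposable endo-$p$-permutation $kG$-module with vertex~$P$.
Assume that $p$ is odd or that $P$ is a Sylow $p$-subgroup of~$G$. Then $M$ lifts
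to an indecomposable endo-$p$-permutation $\cO G$-lattice with vertex~$P$.
\end{thm}

\begin{proof}
Let $S$ be a $kP$-source of~$M$. It is a summand of $\Res^G_P(M)$, so it is
$G$-stable by Lemma~\ref{lem:stable}(a), and $p\nmid\dim S$ by
Lemma~\ref{lem:Dade}. We first lift $\Ind_P^G(S)$ to a relatively $P$-projective
endo-$p$-permutation lattice~$X$.

If $P$ is a Sylow subgroup, then $\Ind_P^G(S)$ has dimension prime to~$p$ and is
endo-$p$-permutation by Lemma~\ref{lem:stable}(b), so Proposition~\ref{prop:key}
provides~$X$. If $p$ is odd, let $\wh S$ be an endo-permutation lift of $S$ with
determinant~$1$, given by Proposition~\ref{prop:key}. Each $H_x(\wh S)$ is an
endo-permutation lattice of determinant~$1$ and of rank prime to~$p$, and it lifts
the permutation module $H_x(S)$. By Lemma~\ref{lem:twist}, it is a permutation
lattice. So $\wh S$ is $G$-stable, and by Lemma~\ref{lem:stable}(b) we can take
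$X=\Ind_P^G(\wh S)$.

By Lemma~\ref{lem:perm}(b), the summand $M$ of $\ol X$ lifts to a summand $\wh M$
of~$X$. This lattice is endo-$p$-permutation, it is indecomposable because $M$ is,
and it has a vertex $Q\leq P$. Reducing modulo~$\fp$ shows that $M$ is relatively
$Q$-projective, so $Q=P$.
\end{proof}


\section{Lifting in characteristic $2$}

From now on $p=2$. We show that Theorem~\ref{thm:main} fails without its
hypothesis. The subgroup $P$ in our example is a Sidon space in the sense
of~\cite{BSZ}.

\begin{prop}\label{prop:counter}
Let $G=\IF_{128}\rtimes\IF_{128}^\times$. For every $\cO$, there is an
indecomposable endo-$2$-permutation $kG$-module which does not lift to an
endo-$2$-permutation $\cO G$-lattice.
\end{prop}

\begin{proof}
Choose $t\in\IF_{128}\setminus\IF_2$, and let $P\cong C_2^3$ be the additive
subgroup generated by $1,t,t^3$. The products $1,t,t^2,t^3,t^4,t^6$ of two
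generators are linearly independent, since $t$ has degree~$7$ over~$\IF_2$. So
evaluation at $(1,t,t^3)$ is injective on quadratic forms in three variables
over~$\IF_2$. By unique factorisation of polynomials, an equality $ab=a'b'$ with
nonzero $a,b,a',b'\in P$ forces $\{a,b\}=\{a',b'\}$. If $s\neq1$ and $a,b,sa,sb$
are nonzero elements of~$P$, then $a(sb)=b(sa)$ gives $a=b$. Hence, for each
$x\in G$, either $x$ lies in $\IF_{128}$ and centralises~$P$, or $|P_x|\leq2$.

Let $C=\langle c\rangle$ be a subgroup of $P$ of order~$2$, and let $S$ be the
augmentation ideal of $k[P/C]$, viewed as a $kP$-module. It is indecomposable of
dimension~$3$ and $P/C$ acts faithfully on it. It is endo-permutation, being
inflated from the endo-trivial module $\Omega(k)$ of~$P/C$. Every module for a
group of order at most~$2$ is a permutation module over~$k$, so $S$ is $G$-stable.
By Lemma~\ref{lem:stable}(b), $\Ind_P^G(S)$ is endo-$2$-permutation. By the
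Krull--Schmidt theorem, it has an indecomposable summand $M$ such that $S$ is a
summand of $\Res^G_P(M)$.

Suppose that $M$ has an endo-$2$-permutation lift~$L$. By
Lemmas~\ref{lem:perm}(b) and~\ref{lem:stable}(a), $S$ lifts to a summand $N$ of
$\Res^G_P(L)$, and $N$ is $G$-stable. Let $\chi$ be the character of~$N$. Each of
its values is a sum of three signs, and we have the following.
\begin{enumerate}[\rm(i)]
\item $\chi(u)=\pm1$ for the six elements $u\in P\setminus C$. Otherwise $u$ would
act as $\pm1$ on~$N$, hence trivially on~$S$.
\item $\chi(c)=\pm3$. Indeed, $c$ fixes a $P$-invariant basis of $\End_\cO(N)$
pointwise, because it does so modulo~$\fp$. Thus $\chi(c)^2=9$.
\item $\chi(c)\chi(u)\geq0$ for $1\neq u\in P$. Indeed, $u=xcx^{-1}$ for some
$x\in G$, and $\chi(c)\chi(u)$ is the trace of $u$ on the permutation lattice
$H_x(N)$.
\end{enumerate}
Therefore $\sum_{u\in P}\chi(u)=3\pm(3+6)$, which is $12$ or $-6$. But this sum
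must be divisible by $|P|=8$, a contradiction.
\end{proof}

To describe the obstruction in general, let $M$ be any indecomposable
endo-$2$-permutation $kG$-module, with vertex $P$ and source~$S$. Let $\wh S$ be
an endo-permutation lift of $S$ with determinant~$1$. For $x\in G$,
Lemma~\ref{lem:twist} attaches to $H_x(\wh S)$ a character
$\lambda_x:P_x\to\{\pm1\}$.

\begin{prop}\label{prop:criterion}
The module $M$ lifts to an endo-$2$-permutation $\cO G$-lattice if and only if
there is a character $\mu:P\to\cO^\times$ such that
$$\lambda_x(u)=\mu(x^{-1}ux)\,\mu(u)^{-1}\qquad
\text{for all $x\in G$ and $u\in P_x$}\,.$$
In that case the lift can be chosen indecomposable with vertex~$P$.
\end{prop}

\begin{proof}
By the uniqueness in Lemma~\ref{lem:twist}, the displayed condition says exactly
that $\cO_\mu\otimes_\cO\wh S$ is $G$-stable. If it holds, the last paragraph of
the proof of Theorem~\ref{thm:main} applies to
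$X=\Ind_P^G(\cO_\mu\otimes_\cO\wh S)$.

Conversely, if $M$ has an endo-$2$-permutation lift, then $S$ has a $G$-stable
lift~$N$, by Lemmas~\ref{lem:perm}(b) and~\ref{lem:stable}(a). Applying
Lemma~\ref{lem:twist} to $\Hom_\cO(\wh S,N)$, we find a character $\mu$ such that
$\Hom_\cO(\cO_\mu\otimes_\cO\wh S,N)$ is a permutation lattice. By
Lemma~\ref{lem:perm}(a), the identity of $S$ lifts to a homomorphism
$\cO_\mu\otimes_\cO\wh S\to N$, which is an isomorphism by Nakayama's lemma. So
$\cO_\mu\otimes_\cO\wh S$ is $G$-stable.
\end{proof}

\begin{rem}
The step of \cite{LT18} which fails for $p=2$ is Lemma~4.1, where the lift of
determinant~$1$ is claimed to have a $G$-stable class in the Dade group.
Determinant~$1$ passes to the restriction to a subgroup, but not to the summand of
maximal vertex which represents the class of that restriction. In
Proposition~\ref{prop:counter}, the lift of $S$ with determinant~$1$ is the
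augmentation ideal of $\cO[P/C]$. It is trivial on~$C$, while on the other
subgroups of order~$2$ it is the sum of the sign lattice and a free lattice. The
fact that the determinant is not constant on Dade classes for $p=2$ is pointed out
in \cite[\S3]{LT19}, but we have not found its effect on \cite{LT18} recorded.

One may also ask for a lift which is not required to be endo-$p$-permutation. For
odd~$p$, Theorem~\ref{thm:main} provides one for every endo-$p$-permutation
module, by taking direct sums. For $p=2$ and vertices which are not Sylow
subgroups, Proposition~\ref{prop:counter} does not exclude such lifts, and we do
not settle whether they always exist.
\end{rem}


\end{document}
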